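\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Acon}{A_{\mathrm{con}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Jdim}{Jdim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{section}
\title{A short proof of the Brown--Wemyss realization conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
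\begin{document}
\maketitle

\begin{abstract}
Brown and Wemyss conjectured that a completed Jacobi algebra of radical growth dimension at most one is the contraction algebra of a crepant threefold contraction with regular source. They proved this in Types A and D, and Bi proved it in Type E. We give a short proof that covers all three types and needs no machine computation. One normal form theorem, obtained by adjoining a noncommutative Lagrange multiplier, realizes the lengths two to six by arcs in the universal flop. One Golod--Shafarevich inequality excludes all other potentials of Type E. A trace computation shows that \(\Jac(x^3+xy^3)\) is the only Type E algebra of growth one.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

Donovan and Wemyss attach a complete local algebra, the contraction algebra, to a crepant contraction of a rational curve in a threefold \cite{DW16,DW19}. When the threefold is smooth, this algebra is the Jacobi algebra of a potential, and its radical quotients grow at most linearly. Brown and Wemyss conjectured that the growth condition is also sufficient \cite[Conjecture~1.11]{BW25}. They settled Types A and D, and Bi settled Type E \cite{Bi}. The purpose of this paper is to prove the whole statement by a shorter and uniform argument.

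Let \(F=\C\langle\!\langle x_1,\dots,x_d\rangle\!\rangle\), with maximal ideal \(\mathfrak m\), and let \(O_n\) stand for an element of \(\mathfrak m^n\). In any algebra we write \(f\sim g\) if \(f-g\) lies in the span of the commutators, or in the closure of that span if the algebra is complete. A potential is an element of \(F\) up to \(\sim\). The cyclic derivative \(\partial_{x_i}\) sends a word to the sum of the words \(ba\) over its factorizations \(ax_ib\). It satisfies
\begin{equation}\label{eq:syzygy}
 \sum_i[x_i,\partial_{x_i}f]=0.
\end{equation}
The Jacobi algebra \(\Jac(f)\) is the quotient of \(F\) by the closed ideal generated by the \(\partial_{x_i}f\). If \(J\) is its radical, then \(\Jdim\Jac(f)\) is the infimum of the numbers \(e\ge0\) with \(\dim\Jac(f)/J^n=O(n^e)\).

We write \(f\simeq g\) if a continuous automorphism of \(F\) carries \(f\) to \(g\) up to \(\sim\). In that case \(\Jac(f)\cong\Jac(g)\) \cite[Section~3]{DWZ}. Suppose that the variables have positive weights. A substitution \emph{raises weight by} \(e\ge1\) if it adds to each \(x_i\) terms of weight at least \(\wt x_i+e\). Such a substitution is an automorphism, and an infinite composite of them converges to an automorphism if \(e\to\infty\).

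\begin{definition}
A complete local algebra \(A\) is \emph{geometric} if \(A\cong\Acon(\pi)\) for a projective birational crepant morphism \(\pi\colon X\to\Spec R\) with \(X\) regular, \(R\) a complete local normal cDV algebra of dimension three, and reduced closed fiber \(\mathbb P^1\). Here \(\Acon(\pi)=\Lambda_\pi/\Lambda_\pi e_0\Lambda_\pi\), where \(\Lambda_\pi=\End_X(\cO_X\oplus N_\pi)^{\mathrm{op}}\) for Van den Bergh's basic tilting bundle \(\cO_X\oplus N_\pi\), and \(e_0\) is the projector onto \(\cO_X\).
\end{definition}

We start from the following reduction \cite[Lemma~4.5 and Appendix~A]{BW25}. If \(\varphi\in\mathfrak m^2\) and \(\Jdim\Jac(\varphi)\le1\), then \(\Jac(\varphi)\cong\Jac(f)\) for a potential \(f=O_3\) which either has at most one variable, or has two variables and a nonzero cubic part. The first case is Type A. The second is (residual) Type E if the cubic part is the cube of a linear form, and Type D otherwise.

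\begin{theorem}[Geometric realization]\label{thm:main}
Let \(\varphi\) be a potential in finitely many variables with no linear term, and suppose that \(\Jdim\Jac(\varphi)\le1\). Then \(\Jac(\varphi)\) is geometric. The contraction is flopping if \(\Jac(\varphi)\) is finite-dimensional, and otherwise \(\Jdim\Jac(\varphi)=1\) and it contracts a divisor to a curve. Up to isomorphism, \(\Jac(x^3+xy^3)\) is the only algebra of Type E with \(\Jdim=1\).
\end{theorem}

The table lists the cases that occur, after the coordinate changes of Section~\ref{sec:proof}. Each has a length \(\ell\) and a Dynkin diagram with a marked vertex of multiplicity \(\ell\). Deleting that vertex leaves chains \(A_{m_1-1},\dots,A_{m_k-1}\), which we call arms.

\begin{center}\small
\begin{tabular}{@{}llccl@{}}
\toprule
\textbf{Potential}&\textbf{Condition}&\(\ell\)&\textbf{Diagram}&\((m_1,\dots,m_k)\)\\
\midrule
Type A&&1&\(A_1\)&no arms\\
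Type D&&2&\(D_4\)&\((2,2,2)\)\\
\(x^3+a(xy)^2+bxy^3+cy^4+O_5\)&\(b^2\ne8ac\)&3&\(E_6\)&\((2,3,3)\)\\
\(x^3+y^4+a_5\,xyxy^2+O_6\)&\(a_5\ne0\)&4&\(E_7\)&\((2,3,4)\)\\
\(x^3+(xy)^2+O_5\)&\(y^5\) occurs&5&\(E_8\)&\((4,5)\)\\
\(x^3+y^4+b_6(xy^2)^2+c_6(xy)^3+O_7\)&\(b_6c_6\ne0\)&6&\(E_8\)&\((2,3,5)\)\\
\bottomrule
\end{tabular}
\end{center}

In each row with \(\ell\ge2\), the leading part of the potential is a sum of one term per arm, and the arms are coupled by a single linear equation. In Section~\ref{sec:arcs} we impose this equation by a Lagrange multiplier \(w\), treated as one more noncommuting variable. An induction on weight then distributes any tail among the arms. The Jacobi relations force \(w\) to be central, and it becomes the parameter of an arc in the base of the universal flop. Length five fits the same scheme once a variable is replaced by a \(2\times2\) companion matrix. Section~\ref{sec:one} determines which Type E algebras so obtained are infinite-dimensional. Section~\ref{sec:growth} proves the growth bound that excludes the Type E potentials missing from the table, and Section~\ref{sec:proof} goes through the cases.

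\subsection*{Relation to earlier work}
\addcontentsline{toc}{subsection}{Relation to earlier work}

Theorem~\ref{thm:main} is the main theorem of \cite{Bi}, and several parts of our argument come from that paper. These are the division into cases, the use of sums of series in three linear forms, the passage from a central value to an arc by Weierstrass preparation, and the base change argument of Subsection~\ref{sub:geometry}. Section~\ref{sec:one} recombines its arguments with traces, roots of unity and parity.

The difference lies in the normal forms and the exclusions. In \cite{Bi} there are four separate tail reductions for lengths three, four and six. Length five needs a finiteness theorem followed by the contraction theorem for glued curve neighborhoods in \cite{Wem}, and Type D is quoted from the classification in \cite{BW25}. Theorem~\ref{thm:normal} replaces all of these. The exclusions in \cite{Bi} use a deformation of the Heisenberg algebra, a computation of syzygies, and a morsification to Ginzburg algebras of two quivers. Theorem~\ref{thm:growth} replaces these and produces the same four Hilbert series. The three computer verifications of \cite{Bi} are no longer needed.

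Brown and Wemyss reach the same leading terms under a different hypothesis, the existence of a suitable central element \cite{BW26}. We use neither that classification nor \cite{Wem}. The multiplier \(w\) is modeled on the adjoint fields in the quiver superpotentials of \cite{CKV}. Lemma~\ref{lem:cyclic} was checked by computer for length six in \cite{Bi}, and it is close to the computations of zeroth Hochschild homology in \cite{EE} and \cite[Theorem~A]{KP}. We prove it by hand. The method of Section~\ref{sec:growth}, which sharpens the Golod--Shafarevich inequality by \eqref{eq:syzygy} and applies it to a generic potential, is due to Iyudu, Smoktunowicz and Shkarin \cite{ISm,ISh}. Our change is to work relative to \(\C[v]/(v^q)\) instead of \(\C\).

\section{Normal forms and marked arcs}\label{sec:arcs}

We describe a class of algebras by generators and relations. We then show that it contains the Jacobi algebras of certain model potentials with arbitrary tails, and that its members are geometric.

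\subsection{Arc algebras}

Fix \(\ell\), and take \((m_1,\dots,m_k)\) from the table. To the \(j\)-th arm attach the \(1\times1\) matrix \(M_j=(x_j)\), with one exception: for \(\ell=5\) put
\[
 M_2=\begin{pmatrix}x_2&\eta\\1&0\end{pmatrix}.
\]
Thus \(\tr M_j=x_j\) in every case. The \emph{arm variables} are the \(x_j\), of weight one, together with \(\eta\), of weight two, when \(\ell=5\). For \(\ell\ge2\) we abbreviate \(M=M_k\) and \(r=m_k=\max_jm_j\). A monic polynomial is \emph{centered} if its roots sum to zero.

\begin{definition}
Let \(t\in w\C[[w]]\), and let \(p_j\in\C[[w]][T]\) be centered Eisenstein polynomials of degrees \(m_j\). The associated \emph{arc algebra of length \(\ell\)} is the complete algebra generated by the arm variables and a central element \(w\), with relations
\begin{equation}\label{eq:arc}
 p_j(M_j)=0\quad(1\le j\le k),\qquad x_1+\dots+x_k=t.
\end{equation}
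In particular, the arc algebras of length one are the algebras \(\C[[w]]/(t)\).
\end{definition}

For \(\ell\ge2\), a \emph{model of length \(\ell\)} is a potential
\[
 G=\sum_{j=1}^k\frac{c_j}{m_j+1}\tr M_j^{m_j+1},\qquad c_j\in\C^\times,
\]
regarded as a potential in two variables by putting \(x_1=-(x_2+\dots+x_k)\).

\begin{theorem}\label{thm:normal}
Let \(G\) be a model of length \(\ell\), and let \(h\) be any series in the same two variables whose terms have weight greater than \(r+1\). Then \(\Jac(G+h)\) is an arc algebra of length \(\ell\).
\end{theorem}

\begin{theorem}\label{thm:geometry}
An arc algebra of length \(\ell\) is geometric. It is a finite \(\C[[w]]\)-module, and it satisfies the multilinear polynomial identities of \(\ell\times\ell\) matrices.
\end{theorem}

\subsection{The cyclic classes of the central fiber}

The first lemma lets us treat \(M\) as though it were a single variable.

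\begin{lemma}\label{lem:companion}
Let \(U\in\C[[T]]\), and let \(w\) be a further noncommuting variable. The derivatives of \(\tr U(M)-wx_k\) with respect to the variables in \(M\) generate the same ideal as the entries of \(U'(M)-wI\). Modulo this ideal, \(w\) commutes with the entries of \(M\).
\end{lemma}

\begin{proof}
The derivatives are the entries of the first column of \(U'(M)-wI\). In the \(2\times2\) case, modulo these entries we have \(U'(M)=\left(\begin{smallmatrix}w&a\\0&b\end{smallmatrix}\right)\) for some \(a,b\). The equal matrices \(MU'(M)\) and \(U'(M)M\) have second rows \((w,a)\) and \((b,0)\), so \(U'(M)=wI\). In either size, \(wI\) then commutes with \(M\).
\end{proof}

Let \(B_\ell\) be the graded algebra generated by the arm variables, with relations \(M_j^{m_j}=0\) and \(\sum_jx_j=0\).

\begin{lemma}\label{lem:cyclic}
For \(\ell\ge2\), the space \(B_\ell/[B_\ell,B_\ell]\) is spanned by the traces \(\tr M_j^i\) with \(i\ge0\).
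\end{lemma}

\begin{proof}
\emph{(i) Lengths other than five.}
The algebras \(B_2,B_3,B_4\) are quotients of
\[
 B_6=\C\langle x,y\rangle/(x^2,y^3,(x+y)^5),
\]
so it is enough to treat \(B_6\). Up to rotation, a word containing both letters is zero or a product of the blocks \(u=xy\) and \(v=xy^2\). Modulo \(x^2\) and \(y^3\),
\[
 (x+y)^5=xyxyx+xyxy^2+xy^2xy+yxyxy+yxy^2x+y^2xyx+y^2xy^2.
\]
Multiply on the left by \(x\), \(xy\) or \(xy^2\), and on the right by any product of blocks, possibly empty. The three summands ending in \(x\) contribute zero up to rotation. Hence the cyclic classes of products of blocks obey every relation that holds in \(C/[C,C]\), where
\[
 C=\C\langle u,v\rangle/(u^3+v^2,\ \ u^2v+uvu+vu^2,\ \ vuv+v^2u).
\]
In \(C\) the element \(u^3=-v^2\) is central, \(vuv=u^4\), and \(vu^2v=-vuvu-v^2u^2=0\). So \(vu^iv\in\C[u]\) for all \(i\), and \(C/[C,C]\) is spanned by the \(u^i\) and \(u^iv\). The second relation gives \(3u^iv\sim0\) for \(i\ge2\). Moreover
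\[
 u^4=vuv\sim v^2u=-u^4,\qquad u^5=-v^2u^2\sim-vu^2v=0,\qquad u^6=vuvu^2\sim uvu^2v=0.
\]
Multiplying by the central element \(u^3\) gives \(u^i\sim0\) for all \(i\ge4\). The classes \(u,v,u^2,uv,u^3\) remain. They lie in the required span, because in \(B_6\) the powers \((x+y)^i\) for \(i=2,\dots,6\) are cyclically
\[
 y^2+2u,\qquad 3v,\qquad 2u^2,\qquad 5uv,\qquad 2u^3+3v^2\sim-u^3.
\]

\smallskip\noindent\emph{(ii) Length five.}
Put \(x=x_2=-x_1\) and \(s=\eta+x^2\). The first column of \(M^n\) is \((h_n,h_{n-1})\), where \(h_0=1\), \(h_1=x\) and \(h_n=xh_{n-1}+\eta h_{n-2}\). Thus \(h_2=s\), \(h_3=xs+sx-x^3\) and \(h_4=s^2+xsx-x^4\). The relations \(x^4=h_4=h_5=0\) become
\begin{equation}\label{eq:five}
 x^4=0,\qquad s^2=-xsx,\qquad sxs=x^3s+x^2sx+xsx^2+sx^3.
\end{equation}
Comparing \(s(sxs)\) with \((s^2)xs\) shows that
\begin{equation}\label{eq:third}
 sx^3s+sx^2sx+xsx^2s\ \text{ is a combination of words with one letter }s.
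\end{equation}
For \(n\ge2\), write \((a_1,\dots,a_n)\) for the cyclic class of \(sx^{a_1}\cdots sx^{a_n}\), taken modulo words with fewer letters \(s\). We claim that it is zero. By \eqref{eq:five} this holds unless every \(a_i\) is \(2\) or \(3\).

For \(n=2\), \eqref{eq:third} gives \((3,a)+2(2,a+1)=0\). The values \(a=1,2,3\) kill \((2,2)\), \((2,3)\) and \((3,3)\). For \(n\ge3\) it gives, in any three cyclically consecutive positions,
\[
 (\dots,a,3,c,\dots)+(\dots,a,2,c+1,\dots)+(\dots,a+1,2,c,\dots)=0.
\]
The choice \(a=1\) kills every sequence containing \(2,2\). The choices \(a=c=2\) and \(a=c=3\) then kill those containing \(2,3,2\) or \(3,3,3\). Only repetitions of \((2,3,3)\) are left, and the choice \((a,c)=(2,3)\) replaces \(2,3,3\) by \(3,2,3\) at the cost of a sign. For \(n=3\) this says that the class equals its negative. For \(n>3\) it creates \(3,3,3\). The claim follows.

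By induction on \(n\), the cyclic quotient is spanned by the \(x^i\) and \(sx^i\) with \(i\le3\). From \(\tr M^n=h_n+h_{n-2}\eta\) we obtain
\[
 \tr M^2=2s-x^2,\qquad \tr M^3\sim3sx-2x^3,\qquad \tr M^4\sim-2sx^2.
\]
Finally \(sx^3\sim0\), because \(-sx^3\sim s^2x\sim sxs\sim4sx^3\).
\end{proof}

\subsection{Separating the arms}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
\emph{(i) The multiplier.}
Regard \(x_1\) as an independent variable, and adjoin a noncommuting variable \(w\) of weight \(r\). Put
\[
 \Phi_0=\sum_j\frac{c_j}{m_j+1}\tr M_j^{m_j+1}-w\sum_jx_j.
\]
The derivatives of \(\Phi_0+h\) in \(w\) and \(x_1\) give \(\sum_jx_j=0\) and \(w=c_1x_1^{m_1}\). These equations eliminate \(x_1\) and \(w\), and they turn the other two derivatives into those of \(G+h\). Hence \(\Jac(G+h)\cong\Jac(\Phi_0+h)\).

\smallskip\noindent\emph{(ii) The induction on weight.}
Call the elements \(x_j^aw^b\) for \(j<k\), and \(\tr M^a\), \emph{separated}. We show that \(\Phi_0+h\simeq\Phi_0+H\), where \(H\) is a series of separated terms of weight greater than \(r+1\).

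Let \(\Phi\) be \(\Phi_0\) plus terms of weight greater than \(r+1\), and fix \(n>r+1\). In the following substitutions \(a\) is an arbitrary homogeneous element of the indicated weight, and the other variables are fixed.
\[
\begin{array}{lll}
\toprule
\text{substitution}&\text{weight of }a&\text{change in weight }n\\
\midrule
w\mapsto w+a&n-1&-a\sum_jx_j\\[2pt]
\xi\mapsto\xi+a\quad(\xi\text{ a variable in }M_j)&\wt\xi+n-m_j-1&a\,(\partial_\xi\Phi_0)_{\min}\\[2pt]
x_j\mapsto(1+a)x_j(1+a)^{-1}\quad(j<k)&n-r-1&a\,[w,x_j]\\
\bottomrule
\end{array}
\]
The subscript ``min'' denotes the part of lowest weight. Up to \(\sim\), each substitution leaves \(\Phi\) unchanged below weight \(n\) and changes it in weight \(n\) as shown. For the first two rows, this is because the terms of \(\Phi\) containing \(w\), respectively \(\xi\), have weight at least \(r+1\), respectively \(m_j+1\), with equality only for terms of \(\Phi_0\). In the third row the cyclic class of \(x_j^{m_j+1}\) is fixed. Every other term containing \(x_j\) has weight at least \(r+1\), with equality only for \(-wx_j\).

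Let \(D\) be the quotient of the uncompleted free algebra by the homogeneous elements \(\sum_jx_j\), \((\partial_\xi\Phi_0)_{\min}\) and \([w,x_j]\) from the last column. The substitutions let us replace the weight \(n\) part of \(\Phi\) by any element of weight \(n\) with the same class in \(D/[D,D]\). By Lemma~\ref{lem:companion}, we have \(c_kM^r=wI\) over \(D\), the element \(w\) is central, and \(D/wD=B_\ell\). Lemma~\ref{lem:cyclic} and induction on weight show that \(D/[D,D]\) is spanned by the \(w^b\tr M_j^a\). Since \(w^b\tr M^a=c_k^b\tr M^{a+rb}\), it is spanned by separated elements.

We may therefore make the weight \(n\) part separated for \(n=r+2,r+3,\dots\) in turn. The substitutions at step \(n\) raise weight by at least \(n-r-1\), so their composite converges.

\smallskip\noindent\emph{(iii) The Jacobi relations.}
The potential now has the form
\[
 \tr U(M)+\sum_{j<k}U_j(x_j,w)-w\sum_jx_j.
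\]
Here \(P_k=U'\) has order exactly \(r\), and \(U_j\) is \(c_jx_j^{m_j+1}/(m_j+1)\) plus terms of weight greater than \(r+1\). By Lemma~\ref{lem:companion}, the variables in \(M\) give the relation \(P_k(M)=wI\). For \(j<k\), the derivative in \(x_j\) gives
\[
 w=c_jx_j^{m_j}+(\text{words in }x_j\text{ and }w\text{ of weight greater than }r).
\]
The right side lies in \((x_j,w)^2\). Solving by iteration shows that this relation is equivalent to \(w=P_j(x_j)\), for a series \(P_j\) of order exactly \(m_j\). In particular \(w\) commutes with every arm variable.

The derivative in \(w\) gives \(x_k+\sum_{j<k}(x_j-\partial_wU_j)=0\). As \(\partial_wU_j\) has weight at least two, substituting \(w=P_j(x_j)\) makes it a series in \(x_j\) of order at least two. We may thus take \(x_j-\partial_wU_j\) as a new coordinate in \(\C[[x_j]]\), which preserves the order of \(P_j\). The Jacobi algebra is now presented by a central \(w\) and the relations
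\[
 P_j(M_j)=wI\quad(1\le j\le k),\qquad\textstyle\sum_jx_j=0.
\]

\smallskip\noindent\emph{(iv) Preparation.}
By Weierstrass preparation, \(P_j(T)-w\) is a unit of \(\C[[T,w]]\) times a distinguished polynomial \(\tilde p_j(T)\) of degree \(m_j\). Setting \(T=0\) shows that \(\tilde p_j\) is Eisenstein. Choose \(\rho_j\in w\C[[w]]\) so that \(p_j(T)=\tilde p_j(T+\rho_j)\) is centered. Since \(m_j\ge2\), it is still Eisenstein. Now replace \(M_j\) by \(M_j-\rho_jI\). In the \(2\times2\) case, conjugation by \(\left(\begin{smallmatrix}1&-\rho_2\\0&1\end{smallmatrix}\right)\) restores the companion form, with the new generators \(x_2-2\rho_2\) and \(\eta+\rho_2x_2-\rho_2^2\) in the first row. The relations take the form \eqref{eq:arc}.
\end{proof}

\subsection{The contraction of an arc}\label{sub:geometry}

We quote the description of the universal flop of length \(\ell\). In it, \(p_1,\dots,p_k\) are the generic centered monic polynomials of degrees \(m_1,\dots,m_k\), and \(\mathbb H\) is the polynomial ring on their coefficients and one more variable \(t\).

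\begin{proposition}[Katz--Morrison, Karmazyn]\label{prop:universal}
There are a projective morphism \(\mathcal Y\to\Spec\mathcal R\) of flat \(\mathbb H\)-schemes of finite type and a vector bundle \(\mathcal N\) of rank \(\ell\) on \(\mathcal Y\) with the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item The fiber \(Y_0\to\Spec R_0\) over the origin is a crepant partial resolution of a Du Val singularity, with reduced exceptional curve \(\mathbb P^1\). The surface \(Y_0\) has one singular point for each arm. At the \(j\)-th of them, \(\mathcal Y\) is formally the family \(UV=p_j(Z)\).
\item The bundle \(\cO\oplus\mathcal N\) is tilting and \(\mathcal N^\vee\) is globally generated. The algebra \(\Lambda=\End(\cO\oplus\mathcal N)^{\mathrm{op}}\) is flat over \(\mathbb H\), and \(e_0\Lambda e_0=\mathcal R\).
\item The \(\mathbb H\)-algebra \(\Lambda/\Lambda e_0\Lambda\) is generated by the arm variables, with relations \eqref{eq:arc}.
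\end{enumerate}
\end{proposition}

Part (a) is \cite[Section~6, Theorem~3]{KM} and part (b) is \cite[Theorem~3.3 and Section~3.3]{Kar}. Part (c) results from deleting the vertex \(0\) in \cite[Theorem~1.3]{Kar} and rescaling \(t\). For \(\ell=5\), Karmazyn's loops \(\beta,\gamma,\delta\) are our \(x_2,\eta,-x_1\), and his two long relations are \(p_2(M)_{21}\) and \(p_2(M)_{11}-x_2\,p_2(M)_{21}\). They imply \(p_2(M)=0\), as in Lemma~\ref{lem:companion}. In both (a) and (c), the roots of \(p_j\) are, up to a common scalar, the standard coordinates of the root subsystem \(A_{m_j-1}\); see \cite[Section~2]{KM} and \cite[Section~4]{Kar}, where Example~4.26 treats length five.

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
\emph{(i) Base change.}
The data of an arc algebra \(A\) define a homomorphism \(\mathbb H\to\C[[w]]\). Let \(R\) be the completion of \(\mathcal R\otimes_{\mathbb H}\C[[w]]\) at the Du Val point of the fiber \(w=0\). Let \(\pi\colon X\to\Spec R\) and \(N\) be the pullbacks of \(\mathcal Y\) and \(\mathcal N\). By (b), the derived endomorphisms of \(\cO\oplus\mathcal N\) form a flat \(\mathbb H\)-module in degree zero. Since \(\mathcal Y\) is flat over \(\mathbb H\) and completion is flat, base change shows that \(\cO_X\oplus N\) has no higher self-extensions and that \(\End_X(\cO_X\oplus N)^{\mathrm{op}}=\Lambda\otimes_{\mathcal R}R\). In particular \(\mathbf R\pi_*\cO_X=\cO_{\Spec R}\) and \(H^1(X,N)=0\).

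\smallskip\noindent\emph{(ii) The morphism.}
Every closed point of \(X\) lies on the exceptional curve of \(Y_0\). At a smooth point of \(Y_0\), flatness over \(\C[[w]]\) makes \(X\) regular. At a singular point, the equation \(UV=p_j(Z)\) has a nonzero linear term in \(w\), because \(p_j\) is Eisenstein. So \(X\) is regular. As \(R=H^0(X,\cO_X)\) is local, \(X\) is integral and \(R\) is a normal domain. Its Cartier section \(w=0\) is Du Val, so \(R\) is cDV of dimension three. The morphism \(\pi\) is finite, hence an isomorphism, near the generic point of that section, and is therefore birational. By adjunction \(\omega_X\) has degree zero on the exceptional curve. This degree identifies \(\operatorname{Pic}X\) with \(\mathbb Z\) \cite[Section~3.4]{VdB}, so \(\omega_X\) is trivial and \(\pi\) is crepant.

\smallskip\noindent\emph{(iii) The algebra.}
Put \(C=(\Lambda/\Lambda e_0\Lambda)\otimes_{\mathbb H}\C[[w]]\), so that \(C/wC=B_\ell\) by (c). Away from the Du Val point, \(Y_0\to\Spec R_0\) is an isomorphism, so there \(e_0\) generates the unit ideal. Thus \(B_\ell\) is a finite \(R_0\)-module supported at that point. It is finite-dimensional and graded, so its augmentation ideal is nilpotent. The completions of \(C\) at the Du Val point and at its augmentation ideal therefore both equal its \(w\)-adic completion. This proves that \(A\) is finite over \(\C[[w]]\) and that \(A=(\Lambda/\Lambda e_0\Lambda)\otimes_{\mathcal R}R\).

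By (i), then, \(A\) is the quotient of \(\End_X(N)^{\mathrm{op}}\) by the maps that factor through trivial bundles. The bundle \(N^\vee\) is globally generated and \(H^1(X,N)=0\). By \cite[Proposition~3.2.6 and Section~3.5]{VdB}, any such bundle has the form \(N\cong\cO_X^{\,a}\oplus N_\pi^{\,b}\). Hence \(A\cong\Mat_b(\Acon(\pi))\), and \(b=1\) because \(A\) is local and nonzero. Finally, \(\End_X(N)^{\mathrm{op}}\) embeds in the \(\ell\times\ell\) matrices over the function field of \(X\), which gives the polynomial identities.
\end{proof}

\section{The growth-one stratum}\label{sec:one}

\begin{theorem}\label{thm:one}
The algebra \(\Jac(x^3+xy^3)\) is infinite-dimensional. Every infinite-dimensional arc algebra of length at least three is isomorphic to it.
\end{theorem}

Taking the trace of the linear relation in \eqref{eq:arc} will show that such an arc algebra has length three and comes from a potential with a sign symmetry. The next lemma shows that the symmetry determines the potential. Call a word \emph{odd} or \emph{even} according to its number of letters \(x\), and put \(S=xy^2+yxy+y^2x\).

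\begin{lemma}\label{lem:odd}
Let \(\wt(x,y)=(3,2)\). If \(h\) is a series of odd words of weight greater than nine, then \(x^3+xy^3+h\simeq x^3+xy^3\).
\end{lemma}

\begin{proof}
In \(A_0=\C\langle x,y\rangle/(3x^2+y^3,S)\) the element \(y^3=-3x^2\) is central. Modulo this element, \(xSx=0\) and \(xySyx=0\) read \((xy)^2x=0\) and \((xy^2)^2x=0\). An odd number of blocks \(xy\), \(xy^2\), at least three, cannot alternate around a circle. So every odd word with more than one letter \(x\) is cyclically zero in \(A_0/(y^3)\). By induction on weight, the odd part of \(A_0/[A_0,A_0]\) is spanned by the \(xy^i\). Since \(3xy^i\sim Sy^{i-2}\) for \(i\ge2\), it vanishes in weights above five.

Let \(n\) be the lowest weight in \(h\). The part of \(h\) of that weight is thus cyclically \(a(3x^2+y^3)+bS\), with \(a\) odd and \(b\) even, both homogeneous. The substitution \(x\mapsto x-a\), \(y\mapsto y-b\) removes it, keeps the potential odd, and raises weight by \(n-9\). Iteration proves the lemma.
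\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let \(\omega\) be a primitive cube root of unity. The matrices \(x=\tau^3\left(\begin{smallmatrix}0&1\\-1/3&0\end{smallmatrix}\right)\) and \(y=\tau^2\left(\begin{smallmatrix}1&0\\0&\omega\end{smallmatrix}\right)\) over \(\C[[\tau]]\) satisfy \(3x^2+y^3=S=0\), and the powers of \(y\) are linearly independent over \(\C\). This proves the first assertion.

\smallskip\noindent\emph{(i) The length is three.}
Let \(A\) be an infinite-dimensional arc algebra of length \(\ell\ge3\), and let \(K\) be an algebraic closure of \(\C((w))\). By Theorem~\ref{thm:geometry}, \(A\otimes_{\C[[w]]}K\) is a nonzero finite-dimensional \(K\)-algebra, generated by the arm variables. It therefore has a quotient \(\Mat_n(K)\). The Amitsur--Levitzki identity of degree \(2\ell\) holds in this quotient, so \(n\le\ell\). Taking traces in it gives
\begin{equation}\label{eq:trace}
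 \sigma_1+\dots+\sigma_k=nt,
\end{equation}
where \(\sigma_j\) is the trace of \(M_j\) as a matrix over \(K\). Thus \(\sigma_j\) is a sum of \(n\) roots of \(p_j\), or of \(2n\) roots for the companion arm.

Since \(p_j\) is Eisenstein, its roots lie in \(\C[[w^{1/m_j}]]\) and have leading terms \(\gamma_j\zeta w^{1/m_j}\), where \(\gamma_j\ne0\) is fixed and \(\zeta^{m_j}=1\). Suppose that \(m_j\) divides no other \(m_i\). Then only \(\sigma_j\) contributes to the coefficient of \(w^{1/m_j}\) in \eqref{eq:trace}, so the corresponding roots of unity \(\zeta\) sum to zero. Now \(m_j\) is a power of a prime, and that prime divides the number of terms in any vanishing sum of \(m_j\)-th roots of unity. For \(\ell=3,4,5,6\) we find that \(n\) is divisible by \(2,6,10,30\), respectively. Hence \(\ell=3\) and \(n=2\).

\smallskip\noindent\emph{(ii) The symmetry.}
Any two of \(x_1,x_2,x_3\) generate \(\Mat_2(K)\), so none is a scalar, and each has two distinct roots of its polynomial as eigenvalues. As the polynomials are centered, \(\sigma_1=0\), and \(-\sigma_j\) is the third root of \(p_j\) for \(j=2,3\). Applying the field trace from \(\C((w^{1/3}))\) to \(\C((w))\) to \eqref{eq:trace} gives \(t=0\). Then \(\sigma_3=-\sigma_2\), and irreducibility gives \(p_3(T)=-p_2(-T)\).

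Solve \(p_j(T)=0\) for \(w\), in the form \(w=P_j(T)\). Then \(P_1\) is even of order two and \(P_2\) has order three. In the generators \(x=x_1\) and \(y=x_2+x_1/2\), the relations of \(A\) are
\[
 P_1(x)=P_2(y-x/2)=P_2(y+x/2),
\]
the common value being automatically central. These are the Jacobi relations of
\[
 U_1(x)+U_2(y-x/2)-U_2(y+x/2),\qquad U_j'=P_j,\quad U_j(0)=0.
\]
This potential is odd. Up to \(\sim\), its terms of \((3,2)\)-weight at most nine are nonzero multiples of \(x^3\) and \(xy^3\). We rescale the variables and apply Lemma~\ref{lem:odd}.
\end{proof}

\section{A uniform growth exclusion}\label{sec:growth}

In this section \((q,m)\) is \((2,4)\) or \((3,3)\), and \(\alpha\) is an integer with \(0\le q\alpha\le m\). The variables \(u,v\) have weights \(1,\alpha\). The value \(\alpha=0\) is allowed.

\begin{theorem}\label{thm:growth}
Let \(f=v^{q+1}+g\), where every word of \(g\) contains \(u\) at least twice and has weight at least \(m+\alpha\). Then \(\Jdim\Jac(f)\ge3\).
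\end{theorem}

We first prove an inequality for polynomial \(g\). Let \(E=\C\langle u,v\rangle\), and let \(E^{\ge n}\) be the span of the words of weight at least \(n\). Let \(\mathfrak r\) be the ideal of \(E\) generated by \(r_v=\partial_vf\) and \(r_u=\partial_uf\). For \(n\in\mathbb Z\) put
\[
 A_n=E/(\mathfrak r+E^{\ge n}),\qquad b_n=\dim A_n,\qquad d_n=\#\{0\le j<q:\ j\alpha<n\}.
\]
In \(A_n\) we have \(v^q\in(u)\) and \((u)^n=0\). So all words of length \(qn\) vanish there, and \(A_n\) is a quotient of \(\Jac(f)/J^{qn}\) for \(n\ge1\). For \(n\le0\) it is zero.

\begin{lemma}\label{lem:GS}
For polynomial \(g\) and every \(n\),
\[
 b_n\ \ge\ d_n+\sum_{j=0}^{q-1}\bigl(b_{n-1-j\alpha}-b_{n-m+1-(j+1)\alpha}\bigr)+\dim\bigl(A_{n-m+1-q\alpha}\,u\bigr).
\]
\end{lemma}

\begin{proof}
The ideal \(I=(u,v^q)\) contains \(\mathfrak r\), and it is spanned by the words other than \(1,v,\dots,v^{q-1}\). Each such word ends in exactly one of \(v^q,u,uv,\dots,uv^{q-1}\). These elements therefore form a basis of \(I\) as a left \(E\)-module, and
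\[
 L:=I/(\mathfrak rI+I\cap E^{\ge n})\ \cong\ A_{n-q\alpha}\oplus\bigoplus_{j<q}A_{n-1-j\alpha}.
\]
Let \(L'\) be the image of \(\mathfrak r\) in \(L\). Then \(L/L'\) is the image of \(I\) in \(A_n\), so \(\dim L-\dim L'=b_n-d_n\).

The left module \(L'\) is generated by the \(r_vv^j\) and \(r_uv^j\) with \(j<q\). Multiplying \eqref{eq:syzygy} on the right by \(v^j\) gives
\[
 r_vv^{j+1}\equiv v\cdot r_vv^j+u\cdot r_uv^j\pmod{\mathfrak rI}.
\]
Hence \(r_v\) and the \(r_uv^j\) already generate \(L'\). Since \(r_vv^q\in\mathfrak rI\), the same congruence shows that they satisfy
\begin{equation}\label{eq:relation}
 v^q\cdot r_v+\sum_{j<q}v^{q-1-j}u\cdot r_uv^j=0\quad\text{in }L.
\end{equation}
The weight of \(r_v\) is at least \(q\alpha\), because \(q\alpha\le m\). The weight of \(r_uv^j\) is at least \(m-1+(j+1)\alpha\). These generators therefore define a surjection
\[
 A_{n-q\alpha}\oplus\bigoplus_{j<q}A_{n-m+1-(j+1)\alpha}\longrightarrow L'.
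\]
By \eqref{eq:relation}, its kernel contains the left multiples of \((v^q,v^{q-1}u,\dots,vu,u)\), whose last components fill \(A_{n-m+1-q\alpha}\,u\). The resulting upper bound on \(\dim L'\) gives the inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
\emph{(i) A spanning set.}
Let \(S_m=\partial_u(vu^m)=\sum_{i<m}u^ivu^{m-1-i}\), and order the words of each length lexicographically with \(u>v\). The leading word of \(S_m\) is \(u^{m-1}v\). Modulo \(v^q\), the leading word of \(S_mv^{q-1}\) is \(u^{m-2}vuv^{q-1}\). So \(E/(v^q,S_m)\) is spanned by the set \(W\) of words that avoid these two words and \(v^q\). Explicitly, \(W\) consists of the words
\[
 v^e(uv)^i(u^2v)^ju^l\quad(q=2),\qquad\qquad v^e(uv^2)^i(uv)^ju^l\quad(q=3),
\]
with \(0\le e<q\) and \(i,j,l\ge0\). In particular \(Wu\subset W\).

Let \(W_n\) be the set of words in \(W\) of weight less than \(n\), and let \(c_n=|W_n|\). Put \(a=\tau^\alpha\) and \(\theta=1+a+\dots+a^{q-1}\). In both cases the generating function of \(W\) by weight is
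\[
 \frac{\theta}{(1-\tau)(1-a\tau)(1-a^{q-1}\tau^{m-2})}=\frac{\theta}{1-\theta\tau+\theta a\tau^{m-1}-a^q\tau^m}.
\]
The left side shows that \(c_n\) grows cubically. The right side shows that
\begin{equation}\label{eq:recursion}
 c_n=d_n+\sum_{j=0}^{q-1}\bigl(c_{n-1-j\alpha}-c_{n-m+1-(j+1)\alpha}\bigr)+c_{n-m-q\alpha}.
\end{equation}
It suffices to prove that \(\dim\Jac(f)/J^{qN}\ge c_N\) for each \(N\ge1\). Only finitely many words of \(g\) affect this quotient, so we may assume that \(g\) is a polynomial.

\smallskip\noindent\emph{(ii) A generic potential.}
For \(\varepsilon\in\C\) put \(g_\varepsilon=(1-\varepsilon)vu^m+\varepsilon g\) and
\[
 A_n^\varepsilon=E\big/\bigl((q+1)v^q+\varepsilon\,\partial_vg_\varepsilon,\ \ \partial_ug_\varepsilon,\ \ E^{\ge n}\bigr).
\]
For \(\varepsilon\ne0\) these are the algebras \(A_n\) of the potential \(v^{q+1}+\varepsilon g_\varepsilon\), so Lemma~\ref{lem:GS} applies to them. For \(\varepsilon=1\) this potential is \(f\). For \(\varepsilon=0\), part (i) shows that \(W_n\) spans \(A_n^0\).

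Each \(A_n^\varepsilon\) is the quotient of the finite-dimensional space \(E/(u,v)^{qn}\) by finitely many vectors that depend polynomially on \(\varepsilon\). By semicontinuity of rank we can choose \(\varepsilon\ne0\) such that \(W_n\) spans \(A_n^\varepsilon\) for all \(n\le N\), and \(\dim A_N^\varepsilon\le\dim A_N^1\).

We show by induction on \(n\le N\) that \(W_n\) is a basis of \(A_n^\varepsilon\). This is trivial for \(n\le0\). All indices of the algebras on the right side of Lemma~\ref{lem:GS} are less than \(n\), so there each \(b_i\) equals \(c_i\). Since \(Wu\subset W\), the last term is at least \(c_{n-m-q\alpha}\). Comparison with \eqref{eq:recursion} gives \(\dim A_n^\varepsilon\ge c_n\), and the spanning set \(W_n\) is a basis. Consequently
\[
 \dim\Jac(f)/J^{qN}\ \ge\ \dim A_N^1\ \ge\ \dim A_N^\varepsilon=c_N.\qedhere
\]
\end{proof}

\section{Proof of the realization theorem}\label{sec:proof}

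\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(f\) be the potential given by the reduction in the introduction. We show that \(\Jac(f)\) is an arc algebra, of length at least three in Type E. In Type A it is \(\C[[w]]/(t)\) for some \(t\in w\C[[w]]\), an arc algebra of length one. In the other types we bring \(f\) to the form \(G+h\) of Theorem~\ref{thm:normal}. Three pairwise independent linear forms in \(x,y\) can be rescaled to sum to zero. So for \(\ell\ne5\), a combination of their \((m_j+1)\)-th powers with nonzero coefficients is a model.

\smallskip\noindent\textbf{Type D.}
Cyclic cubics in two variables are the same as commutative binary cubics. Up to a linear change, a nonzero one that is not a cube is
\[
 3xy(x+y)\sim(x+y)^3-x^3-y^3\qquad\text{or}\qquad 6x^2y\sim(y+x)^3+(y-x)^3-2y^3.
\]
Both are models of length two.

\smallskip\noindent\textbf{Type E.}
Let \(f=x^3+O_4\), and call a word \emph{reducible} if some rotation of it contains \(x^2\). If \(z\) is homogeneous of degree \(n-2\ge2\), then \(x\mapsto x+z\) changes \(f\) by \(3x^2z+O_{n+1}\). We can thus prescribe the reducible terms of degree \(n\) at will, without changing any other term of degree at most \(n\). Removing them degree by degree, we may assume that \(x^3\) is the only reducible term and that
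\[
 f=x^3+a(xy)^2+bxy^3+cy^4+O_5.
\]
Modulo reducible words, \((y+\lambda x)^4\sim y^4+4\lambda xy^3+2\lambda^2(xy)^2\). We attach to \(f\) the quadratic form \(Q=cX^2+\frac b2XY+\frac a2Y^2\), so that \((y+\lambda x)^4\) corresponds to \((X+\lambda Y)^2\).

\smallskip\noindent\emph{(i) \(Q\) has rank two.}
A general orthogonal basis writes \(Q\) as a combination, with nonzero coefficients, of two squares \((X+\lambda_iY)^2\) with \(\lambda_1\ne\lambda_2\). After adjusting the reducible quartic terms, \(f\) is a model of length three in the forms \(x\), \(y+\lambda_1x\), \(y+\lambda_2x\), plus \(O_5\).

\smallskip\noindent\emph{(ii) \(Q=0\).}
Theorem~\ref{thm:growth} excludes this case, with \((v,u)=(x,y)\) and \((q,m,\alpha)=(2,4,1)\).

\smallskip\noindent\emph{(iii) \(Q\) has rank one and \(c=0\).}
Then \(b=0\) and \(a\ne0\). With \(\wt(x,y)=(2,1)\), rescaling gives
\[
 f=\tfrac13x^3+\tfrac12(xy)^2+e_1y^5+e_2xy^4+e_3y^6+(\text{weight}\ge7).
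\]
The case \(e_1=0\) is excluded by Theorem~\ref{thm:growth}, applied to \(3f\) with \((v,u)=(x,y)\) and \((q,m,\alpha)=(2,4,2)\). So \(e_1\ne0\). Modulo weight seven, the substitution \(y\mapsto y+\lambda x+\mu y^2\) adds \(5e_1(\lambda xy^4+\mu y^6)\) to \(f\), and we can arrange that \(e_2=-1\) and \(e_3=\frac13\). Now put \(x_2=y=-x_1\) and \(\eta=x-y^2\). Then
\[
 \tfrac16\tr M^6\sim\tfrac13\eta^3+\eta^2y^2+\tfrac12(\eta y)^2+\eta y^4+\tfrac16y^6\sim\tfrac13x^3+\tfrac12(xy)^2-xy^4+\tfrac13y^6.
\]
Hence \(f\) is the model \(-e_1x_1^5+\frac16\tr M^6\) of length five, plus terms of weight at least seven.

\smallskip\noindent\emph{(iv) \(Q\) has rank one and \(c\ne0\).}
Then \(Q=c(X+\lambda Y)^2\), so \(f\simeq x^3+y^4+O_5\). If \(z\) is homogeneous of degree \(n-3\ge2\), then \(y\mapsto y+z\) changes this potential by \(4y^3z+O_{n+1}\). In degrees at least five we may therefore also count as reducible the words with a rotation containing \(y^3\). Removing all reducible terms in these degrees leaves
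\[
 f=x^3+y^4+a_5\,xyxy^2+b_6(xy^2)^2+c_6(xy)^3+O_7.
\]
Every word in the tail is, up to rotation, a product of blocks \(xy\) and \(xy^2\). Having length at least seven, it contains at least three letters \(x\) and at least four letters \(y\). Modulo reducible words,
\[
 (x+y)^5\sim5xyxy^2,\qquad(\mu x+y)^6\sim3\mu^2(xy^2)^2+2\mu^3(xy)^3.
\]
There are four possibilities.
\begin{itemize}[itemsep=1pt]
\item If \(a_5\ne0\), then \(f\simeq x^3+y^4+\frac{a_5}5(x+y)^5+O_6\), a model of length four with a tail.
\item If \(a_5=0\) and \(b_6c_6\ne0\), put \(\mu=3c_6/(2b_6)\). Then \(f\simeq x^3+y^4+\frac{b_6}{3\mu^2}(\mu x+y)^6+O_7\), a model of length six with a tail.
\item The case \(a_5=b_6=0\) is excluded by Theorem~\ref{thm:growth}, with \((v,u)=(y,x)\) and \((q,m,\alpha)=(3,3,0)\).
\item The case \(a_5=c_6=0\) is excluded by Theorem~\ref{thm:growth}, with \((v,u)=(x,y)\) and \((q,m,\alpha)=(2,4,0)\).
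\end{itemize}

\smallskip\noindent\textbf{The contraction.}
In every case that was not excluded, \(A=\Jac(\varphi)\) is an arc algebra by Theorem~\ref{thm:normal}, and so it is geometric by Theorem~\ref{thm:geometry}. As \(A\) is local and finite over \(\C[[w]]\), the \(w\)-adic and radical filtrations are linearly equivalent. Hence either \(A\) is finite-dimensional or \(\Jdim A=1\). The support of \(\Acon(\pi)\) is the locus over which \(\pi\) is not an isomorphism, so \(\pi\) is flopping in the first case and divisor-to-curve in the second; see \cite{DW19} and \cite[Section~1.5]{BW25}.

In Type E the length is at least three, so \(\Jdim A=1\) implies \(A\cong\Jac(x^3+xy^3)\) by Theorem~\ref{thm:one}. Conversely, \(x^3+xy^3\) falls under case (i), which did not use the growth hypothesis. Its Jacobi algebra is thus an arc algebra, infinite-dimensional by Theorem~\ref{thm:one}, and it has \(\Jdim=1\).
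\end{proof}

\end{document}
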